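\documentclass[aps,pre,preprint,eqsecnum]{revtex4-2}
\usepackage{amsmath}
\newcommand{\Ma}{{\cal M}}
\newcommand{\E}{{\cal E}}
\newcommand{\D}{{\cal D}}
\newcommand{\s}{\hat{\bf s}}
\newcommand{\q}{{\bf q}}
\newcommand{\uu}{{\bf u}}
\newcommand{\jj}{{\bf j}}
\newcommand{\ff}{{\bf f}}
\newcommand{\e}{{\bf e}}
\begin{document}

\title{Sound in a liquid of vortices beyond the Born approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the Born approximation, sound sees a liquid of vortices only through its pair correlation functions. In two dimensions this gives the attenuation law $k_0^{5+\beta}$ of Boyer and Lund, where $k_0$ is the wavenumber and the circulation structure factor behaves as $q^\beta$. We obtain the leading corrections to the dispersion relation for steady flows of Mach number $\Ma$ and vortex size $R$, in $d=2$ and $3$ dimensions and at any density, for $\Ma\ll k_0R\ll1$. The attenuation contains a Rayleigh term of order $\Ma^4k_0^{d+1}$, bounded below by the fluctuations of kinetic energy. For $\beta>0$ it replaces the Born law at long wavelengths. The index of refraction contains a term of order $\Ma^4/k_0^2$. In two dimensions the Rayleigh term is given by the number structure factor and a four-vortex correlation function. We construct two liquids with the same pair correlations and different leading attenuation.
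\end{abstract}

\maketitle

\section{Introduction}

Scattering experiments on an ionic liquid distinguish two kinds of structure \cite{hansen}. Fluctuations of charge are screened, and their structure factor $S_{ZZ}(q)$ vanishes at small wavenumbers. Fluctuations of the number of ions survive, and $S_{NN}(0)$ measures the compressibility.

A fluid filled with vortices is an acoustic counterpart of such a liquid, with the sense of rotation in the role of charge. We show here how sound couples to the second kind of structure. This coupling is of higher order in the Mach number $\Ma$, but it can govern the attenuation.

The scattering of sound by vorticity is well understood in the first Born approximation \cite{born}. The effective wavenumber in a gas of independent vortices was obtained in Ref.~\cite{bbl}, and Boyer and Lund \cite{bl} extended it to arbitrary pair correlations. In two dimensions they found that the correlations enter only through $S_{ZZ}$. For bounded vortices with $S_{ZZ}\sim q^\beta$, the total cross section per unit volume is then $\sigma_T^*\sim k_0^{5+\beta}$ at small wavenumber $k_0$. Better screening should thus make a flow ever more transparent. Studies of the speed of sound \cite{gruzinov}, of radiative transfer \cite{transfer} and of inelastic scattering \cite{endlich} likewise treat the random flow to second order.

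Two lines of work go further. The first concerns the response of vortices to long waves: scattering by an isolated vortex has been analyzed with matched expansions \cite{ford}, and the elasticity of small eddies was studied by Crow \cite{crow}. We claim no novelty for the single-vortex multipoles and mean moduli that reappear below. The second concerns static scatterers. There, the transparency predicted from a vanishing structure factor is limited by higher orders of scattering \cite{leseur}, and the fourth order has recently been computed in one dimension \cite{yuan}. That idea is our starting point. A flow, however, is deformed by the wave, and its vortical modes have no restoring force at lowest order. Successive orders in $\Ma$ are increasingly singular at low frequency, so all of them must be estimated before the leading one can be identified.

We do this for steady flows. In Section II we derive the leading corrections to the attenuation and to the index of refraction, in two and three dimensions. In Section III we express the attenuation of a two-dimensional liquid through its correlation functions and treat explicit examples. Section IV discusses the consequences and the limits of the results. The estimates are collected in the Appendix.

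\section{Steady liquids of vortices}

We consider an inviscid barotropic fluid and set $\gamma=d(\rho c^2)/dp$. This is the ratio of specific heats for a perfect gas, and it equals 2 for shallow water. Beyond second order in $\Ma$ the dynamics of the vortices matters, so a flow cannot simply be declared frozen. We take it to be an exact steady solution of the compressible Euler equations,
\begin{equation}\label{steady}
\nabla\cdot\jj=0,\qquad \partial_l\Pi_{il}=0,\qquad
\jj=\rho\uu,\qquad \Pi_{il}=\rho u_iu_l+\delta p\,\delta_{il}.
\end{equation}
The symbol $\delta$ denotes the departure from a state of rest $(\rho_0,p_0,c_0)$, chosen so that $\langle\Pi\rangle=0$. For separate vortices this is the state of the fluid between them, because a divergence-free tensor of bounded support has zero integral.

Bounded steady vortices placed anywhere without overlap give a solution of (\ref{steady}). In two dimensions any azimuthal profile $v(r)$ will do, with $dp/dr=\rho v^2/r$. In three dimensions, Gavrilov \cite{gavrilov} constructed smooth, steady, incompressible flows ${\bf w}$ of bounded support with ${\bf w}\cdot\nabla p=0$. Then $\uu={\bf w}/\sqrt{\rho(p)}$ solves (\ref{steady}).

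We assume that the flow is statistically invariant under translations and rotations. It need not be dilute, neutral or mirror symmetric. We also assume that it is smooth, with short-range correlations on a scale $R$. Precisely, the joint cumulants of $\jj/\Ma$ and of $\{\rho u_iu_l,\delta p,\delta\rho,\delta(\rho c^2)\}/\Ma^2$ have smooth, rapidly decreasing Fourier transforms, with bounds independent of $\Ma$. The wave has angular frequency $\nu_0=c_0k_0$, and we study the limit
\begin{equation}\label{window}
k_0R=\Ma^\alpha,\qquad 0<\alpha<1,\qquad \Ma\to0 .
\end{equation}
Both $k_0R$ and the ratio $\epsilon=\Ma/k_0R$ of the turnover frequency to $\nu_0$ are then small. As usual in multiple scattering theory, every term of the perturbation series is estimated, but its convergence is not claimed. We use units $\rho_0=c_0=R=1$ and restore them in the final formulas. To leading order, $\jj=\uu$, $\delta\rho=\delta p$ and $\delta(\rho c^2)=\gamma\,\delta p$.

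Let the wave displace the particle at ${\bf x}$ by $\boldsymbol\xi$. Its velocity becomes $\uu+(\partial_t+\uu\cdot\nabla)\boldsymbol\xi$, and its density is divided by $\det(1+\nabla\boldsymbol\xi)$. The part of Hamilton's action that is quadratic in $\boldsymbol\xi$ is therefore \cite{galbrun}
\begin{equation}
\frac12\int dt\,d{\bf x}\,\Big\{\rho\,|(\partial_t+\uu\cdot\nabla)\boldsymbol\xi|^2-\rho c^2(\nabla\cdot\boldsymbol\xi)^2
+\delta p\,\big[(\nabla\cdot\boldsymbol\xi)^2-\partial_i\xi_l\,\partial_l\xi_i\big]\Big\}.
\end{equation}
The constant $p_0$ has been dropped because the last bracket is a divergence. The wave equation is thus $(G^{-1}+W_1+W_2)\boldsymbol\xi=0$, exactly in $\Ma$, with
\begin{equation}\label{G}
G(\q)=\frac{P_T}{k_0^2}+\frac{P_L}{k_0^2-q^2+i0}
=\frac1{k_0^2}\left[1-\frac{\q\q}{q^2-k_0^2-i0}\right].
\end{equation}
Here $P_L$ and $P_T$ are the longitudinal and transverse projectors. The operators $W_1$ and $W_2$ are Hermitian, of order $\Ma$ and $\Ma^2$. Between plane waves of wavevectors $\q,\q'$ and polarizations $\e,\e'$, they are
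\begin{align}
W_1&=-k_0\,(\e\cdot\e')\,(\q+\q')\cdot\jj, \label{W1}\\
W_2&=(\e\cdot\e')\big[k_0^2\,\delta\rho+q_i'q_l\,\rho u_iu_l\big]
+\big[\delta p-\delta(\rho c^2)\big](\e\cdot\q)(\e'\cdot\q')
-\delta p\,(\e\cdot\q')(\e'\cdot\q), \label{W2}
\end{align}
where each field stands for its Fourier component at $\q'-\q$.

The coherent wave is longitudinal, with wavevector $k\s$. Its dispersion relation is \cite{frisch}
\begin{equation}\label{dyson}
k^2=k_0^2+\Sigma,\qquad \Sigma=\langle W-WGW+WGWGW-\dots\rangle,\qquad W=W_1+W_2 ,
\end{equation}
where the coherent wave itself is excluded from the intermediate states. The attenuation is $\sigma_T^*=2\,{\rm Im}\,k$.

Write $u_s=\s\cdot\uu$, and let $F(\q)$ be the spectral density of $\s\cdot\jj$. Since $\langle\delta p\rangle=-\langle u_s^2\rangle$, we have $\langle W_2\rangle=\gamma k_0^2\langle u_s^2\rangle$. At second order, (\ref{dyson}) then gives
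\begin{equation}\label{born}
\Sigma_B=k_0^2\left[(\gamma-4)\langle u_s^2\rangle
+4\int\frac{d\q}{(2\pi)^d}\,\frac{(\s\cdot\q)^2F(\q-k_0\s)}{q^2-k_0^2-i0}\right].
\end{equation}
This is the dispersion relation of Refs.~\cite{bbl,bl}. We denote its attenuation by $\sigma_B={\rm Im}\,\Sigma_B/k_0$.

To go further we isolate the acoustic pole. Let $\chi$ be a smooth function that equals 1 near 1 and vanishes outside $(1/2,2)$, and write
\begin{equation}
G=G_s+G_r,\qquad G_s=\frac{\chi(q/k_0)\,P_L}{k_0^2-q^2+i0}.
\end{equation}
The remainder $G_r$ is smooth, Hermitian and $O(k_0^{-2})$. Summing over it defines a Hermitian effective potential, which we order by powers of $\Ma$:
\begin{equation}\label{U}
U=W-WG_rW+\dots=W_1+U_2+U_3+\dots,\qquad U_2=W_2-W_1G_rW_1 .
\end{equation}
The Appendix shows that between sound waves
\begin{equation}\label{size}
U_m=O(\Ma^2k_0^2\,\epsilon^{m-2}),\qquad m\ge2,
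\end{equation}
and that
\begin{equation}\label{golden}
\sigma_T^*=\frac\pi2\,k_0^{d-3}\int\frac{d\s'}{(2\pi)^d}\Big(\|W_1\|^2+\|U_2\|^2\Big)
+o\big(\sigma_B+\Ma^4k_0^{d+1}\big).
\end{equation}
Here $\|\cdot\|^2$ is the variance per unit volume of the matrix element for $k_0\s\to k_0\s'$. The first term is $\sigma_B$, and it remains to compute the second.

For a homogeneous random field $Y$, let $S[Y]$ be the variance per unit volume of its integral, that is, its spectral density at $\q=0$. We write $Y\doteq Y'$ when $S[Y-Y']=0$. As $k_0\to0$, $k_0^2G_r$ stays bounded and tends to $P_T$. It follows (see the Appendix) that $\|U_2\|^2=k_0^4\{S[A]+o(\Ma^4)\}$, where, with $\mu=\s\cdot\s'$,
\begin{equation}\label{A0}
A=(1+\mu-\mu^2-\gamma)\,\delta p+\mu\,u_su_{s'}-4u_{s'}\,\s'\cdot P_T(\s\,u_s).
\end{equation}
The first two terms come from $W_2$. The last describes the vortical motion that the wave induces.

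Mechanical equilibrium simplifies this expression. We have $q_l\Pi_{il}(\q)=0$, and the spectral densities are continuous. Letting $\q\to0$ along the $l$th axis gives $\Pi_{il}\doteq0$. In terms of the kinetic energy density $\E=u^2/2$, this reads
\begin{equation}\label{virial}
\delta p\doteq-\frac2d\,\E,\qquad u_iu_l\doteq\frac2d\,\E\,\delta_{il}.
\end{equation}
For two symmetric matrices $m',m$, define the field
\begin{equation}
B(m',m)=m'_{ik}\,m_{jl}\;u_i\,\partial_k\partial_l\nabla^{-2}u_j .
\end{equation}
The last term of (\ref{A0}) is $-4\mu u_su_{s'}+4B(\s'\s',\s\s)$, so that
\begin{equation}\label{A1}
A\doteq\frac2d\,(\gamma-1-\mu-2\mu^2)\,\E+4B(\s'\s',\s\s).
\end{equation}

At zero total wavevector, the two velocities in $B$ are transverse to the same $\q$ and can be exchanged. Hence, in the sense of $\doteq$, $B$ is symmetric and vanishes when either argument is the identity. Let $m^I$ be an orthonormal basis of the traceless symmetric matrices, of which there are $N_d=(d-1)(d+2)/2$. The completeness relation and $\nabla\cdot\uu=0$ give $\sum_IB(m^I,m^I)\doteq\E$. We may thus write
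\begin{equation}
B(m^I,m^J)\doteq\frac{\E}{N_d}\,\delta_{IJ}+\tilde B_{IJ},
\end{equation}
with $\tilde B$ symmetric and traceless. Set $s_I=\s\cdot m^I\s$, so that $\sum_Is_Is'_I=\mu^2-1/d$. Then
\begin{align}
A&\doteq g_d(\mu)\,\E+4\tilde B_{IJ}\,s'_Is_J, \label{A2}\\
g_d(\mu)&=\frac2d\Big(\gamma-1-\frac2d\Big)-\frac2d\,\mu-\Big(\frac4d-\frac4{N_d}\Big)\Big(\mu^2-\frac1d\Big). \label{gd}
\end{align}

By isotropy we may average (\ref{golden}) over $\s$ as well as $\s'$. The average of $g_d\,s'_Is_J$ is proportional to $\delta_{IJ}$, so the two terms of (\ref{A2}) do not interfere. The average of $s_Is_J$ is $2\delta_{IJ}/[d(d+2)]$. With $S[\tilde B]=\sum_{IJ}S[\tilde B_{IJ}]$, we arrive at the main result,
\begin{equation}\label{main}
\sigma_T^*=\sigma_B+\sigma_R+o\big(\sigma_B+\Ma^4k_0^{d+1}R^d\big),
\end{equation}
where
\begin{align}
\sigma_R&=\frac{k_0^3}{4c_0^4}\left\{\Big[(\gamma-2)^2+\frac12\Big]S[\E]+S[\tilde B]\right\} &&(d=2), \label{R2}\\
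\sigma_R&=\frac{k_0^4}{4\pi c_0^4}\left\{\Big[\frac49\Big(\gamma-\frac53\Big)^2+\frac{1756}{10125}\Big]S[\E]+\frac{64}{225}\,S[\tilde B]\right\} &&(d=3). \label{R3}
\end{align}
All the terms are nonnegative. Whatever the equation of state and the degree of screening, therefore,
\begin{equation}\label{floor}
\sigma_R\ge\frac{k_0^3\,S[\E]}{8c_0^4}\quad(d=2),\qquad
\sigma_R\ge\frac{439}{10125\pi}\,\frac{k_0^4\,S[\E]}{c_0^4}\quad(d=3).
\end{equation}

The leading correction to the real part of $k^2$ is the mean value of $U_4$. It is evaluated in the Appendix, with the result
\begin{equation}\label{real}
{\rm Re}\,k^2=k_0^2+{\rm Re}\,\Sigma_B-\frac{4\D}{c_0^4}+o(\Ma^4/R^2).
\end{equation}
The constant $\D$ does not depend on frequency. With $\ff=P_T(\s\,u_s)$, it is
\begin{equation}\label{D}
\D=\Big\langle\,\big|P_T\,\uu\cdot\nabla(\s\,u_s-2\ff)\big|^2-|\uu\cdot\nabla\ff|^2+\frac{\delta p}{\rho_0}\,\partial_if_l\,\partial_lf_i\Big\rangle .
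\end{equation}

\section{Two dimensional case}

Consider identical axisymmetric vortices of radius $R$ that do not overlap. They have number density $n$, centers $\zeta_a=x_a+iy_a$ and signs $z_a=\pm1$. The profile $v(r)$ enters the long-wave attenuation only through the energy and angular momentum of one vortex,
\begin{equation}
E_v=\frac12\int v^2\,d{\bf x},\qquad L=\int r\,v\,d{\bf x}.
\end{equation}
Its stream function, taken to vanish for $r>R$, has integral $L/2$. The Born term is then
\begin{equation}\label{B2}
\sigma_B\simeq\frac{nL^2k_0^5}{8\pi c_0^2}\int_{-\pi}^{\pi}d\theta\,\sin^2\theta\cos^2\theta\;S_{ZZ}\big(2k_0|\sin(\theta/2)|\big),
\end{equation}
which is the law $k_0^{5+\beta}$ of Ref.~\cite{bl}.

The energies of disjoint vortices add, so $S[\E]=nE_v^2S_{NN}(0)$. To find $\tilde B$, take $m^1={\rm diag}(1,-1)/\sqrt2$, and let $m^2$ be its rotation by $\pi/4$. A Fourier mode with polar angle $\phi$ contributes to $B$ the tensor square of $(-\sin2\phi,\cos2\phi)/\sqrt2$. Therefore
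\begin{equation}\label{X}
\tilde B\doteq-\frac12\begin{pmatrix}{\rm Re}\,X&{\rm Im}\,X\\ {\rm Im}\,X&-{\rm Re}\,X\end{pmatrix},\qquad
\int X\,d{\bf x}=\frac12\int\frac{d\q}{(2\pi)^2}\,|\uu(\q)|^2e^{4i\phi},
\end{equation}
and $S[\tilde B]=S[X]/2$.

In terms of the stream function, $X$ is a quadratic form with symbol $(q_x+iq_y)^4/2q^2$. Away from the origin its kernel is
\begin{equation}
8\,\partial_{\bar\zeta}^4\Big(-\frac{\ln|\zeta|}{2\pi}\Big)=\frac{12}{\pi\bar\zeta^{\,4}} .
\end{equation}
The self-terms vanish by axisymmetry. The kernel is harmonic, so by the mean value property two disjoint vortices interact exactly as if their stream functions were concentrated at their centers:
\begin{equation}\label{Xsum}
\int X\,d{\bf x}=\frac{3L^2}{\pi}\sum_{a\ne b}\frac{z_az_b}{(\bar\zeta_a-\bar\zeta_b)^4}.
\end{equation}
Equation (\ref{R2}) becomes, at any density,
\begin{align}
\sigma_R&=\frac{nk_0^3}{4c_0^4}\left\{\Big[(\gamma-2)^2+\frac12\Big]E_v^2\,S_{NN}(0)+\frac{9L^4}{2\pi^2}\,S_4\right\}, \label{liquid}\\
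S_4&=\lim_{N\to\infty}\frac1N\left\langle\Big|\sum_{a\ne b}\frac{z_az_b}{(\zeta_a-\zeta_b)^4}\Big|^2\right\rangle , \label{S4}
\end{align}
where $N$ is the number of vortices. The quantity $S_4$ measures fluctuations of fourfold bond order, weighted by the charges. It involves correlations of up to four vortices.

As an example, take neutral pairs of opposite vortices a distance $\ell\ge2R$ apart, with independent uniform orientations. Place their centers on a Mat\'ern hard-core process \cite{matern} with exclusion distance $\ell+2R$. The correlations have finite range, so the assumptions of Section II hold. One finds $S_{ZZ}=1-J_0(q\ell)$, hence $\beta=2$. In the dilute limit $S_{NN}(0)=2$ and $S_4=2/\ell^8$, so that
\begin{equation}\label{dimers}
\sigma_T^*\simeq\frac{nL^2\ell^2}{64c_0^2}\,k_0^7
+\frac{n}{4c_0^4}\left\{\big[2(\gamma-2)^2+1\big]E_v^2+\frac{9L^4}{\pi^2\ell^8}\right\}k_0^3 .
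\end{equation}
Taking $\gamma=2$ and $\ell\gg R$ shows that the constant $1/8$ in (\ref{floor}) cannot be improved.

The sum in (\ref{S4}) splits into terms within pairs and terms between pairs. Turning one pair by $\pi$ preserves the former, and reverses those of the latter that involve this pair. The two parts are thus uncorrelated, and $S_4\ge2/\ell^8$ for any arrangement of the centers. The Rayleigh term survives even when $S_{ZZ}(0)$ and $S_{NN}(0)$ both vanish.

Pair correlations do not determine $\sigma_R$. To see this, replace each pair by a cluster of four pairs lying along one line, and enlarge the exclusion distance accordingly. Give the four pairs polarities $\tau_1,\dots,\tau_4=\pm1$, drawn uniformly under the constraint $\tau_1\tau_2\tau_3\tau_4=+1$ in one liquid and $-1$ in the other. Any three polarities are independent in both cases. The two liquids therefore have the same pair and triplet correlations, with $\beta=2$.

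Up to a common phase, two pairs of a cluster at distance $r$ contribute $\tau_i\tau_jC_{ij}$ to the sum in (\ref{S4}), where
\begin{equation}
C_{ij}=2\big[2r^{-4}-(r+\ell)^{-4}-(r-\ell)^{-4}\big]<0
\end{equation}
by convexity. Only products of all four polarities of one cluster distinguish the liquids. Their values of $S_4$ thus differ by $(C_{12}C_{34}+C_{13}C_{24}+C_{14}C_{23})/2>0$, and their leading attenuations at long wavelengths differ.

Finally, $\D$ does not vanish in general, even for a gas. Take dilute discs in rigid rotation at rate $\Omega$, as a limit of smooth profiles, and put $m=\s\s-1/2$. Inside a disc, $m\uu$ is the gradient of a harmonic quadratic polynomial, and $P_T$ halves it there. Hence $\ff=(m\uu+\uu)/2$ and $\s\,u_s-2\ff=-\uu/2$ in the disc. The first term of (\ref{D}) vanishes because $P_T\,\uu\cdot\nabla\uu=0$. With $\delta p=\rho_0\Omega^2(r^2-R^2)/2$, the other two integrate to $-5\pi/32$ and $3\pi/32$ times $\Omega^4R^4$. This gives
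\begin{equation}
\D=-\frac{\pi}{16}\,n\,\Omega^4R^4 .
\end{equation}

\section{Discussion}

Equation (\ref{main}) fixes the range of validity of the Born attenuation. If $F\sim q^{2+\beta}$, then $\sigma_B\sim\Ma^2k_0^{d+3+\beta}$. For $\beta=0$ it is the leading term throughout the range (\ref{window}). For $\beta>0$, unless $S[\E]$ and $S[\tilde B]$ both vanish, it is overtaken when
\begin{equation}
\Ma\ll k_0R\ll\Ma^{2/(2+\beta)} .
\end{equation}
In this interval the Mach number is small, the flow is slow compared with the wave, and the loss per wavelength is weak. These are the conditions assumed in Ref.~\cite{bl}. Yet the two-dimensional attenuation is proportional to $k_0^3$ instead of $k_0^{5+\beta}$.

The index of refraction is affected even when $\beta=0$. The Born index varies with frequency by $O(\Ma^2k_0^2R^2)$. Equation (\ref{real}) adds a term of order $\Ma^4/(k_0R)^2$, which has the frequency dependence found in a plasma, though not necessarily the sign. When $\D\ne0$, it controls the dispersion for $k_0R\ll\Ma^{1/2}$.

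The three terms of (\ref{gd}) can be checked separately. Eddies exert a pressure $2\E/d$ with adiabatic exponent $1+2/d$, so the monopole must vanish when the fluid has the same exponent. This happens for shallow water and for a monatomic gas in three dimensions. The dipole is the mass deficit $\delta\rho\doteq-2\E/d$. In three dimensions the quadrupole coefficient is $-8/15$, the value given by rapid distortion theory \cite{crow}.

The new correlation functions can also be seen in the angular distribution, which for a thin sample is the integrand of (\ref{golden}). In two dimensions, (\ref{A2}) and (\ref{X}) give
\begin{equation}
\frac{d\sigma_R}{d\theta}=\frac{nk_0^3}{8\pi c_0^4}\left[(\gamma-2-\cos\theta)^2E_v^2\,S_{NN}(0)+\frac{9L^4}{2\pi^2}\,S_4\right].
\end{equation}
The Born amplitude vanishes at $\theta=\pi/2$ and $\theta=\pi$ for any $\beta$. Measurements at these two angles determine both $S_{NN}(0)$ and $S_4$, provided $L\neq0$ and $\gamma\ne3/2$. Sound thus gives access to both structure factors of the ionic analogy.

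We have treated steady flows only. This is less restrictive than it may seem, because screening with $\beta>0$ already requires a balance of stresses at large scales. In a statistically stationary flow, let $F_0,F_1,F_2$ be the spatial spectra of $\jj$, $\partial_t\jj$ and $\partial_t^2\jj$. Stationarity and the Cauchy--Schwarz inequality give $F_1^2\le F_0F_2$. Since $\partial_t\jj=-\nabla\cdot\Pi$, $F_1$ is $q^2$ times the spectrum of $\hat\q\cdot\Pi$. Likewise $F_2=O(q^2)$ if $\partial_t\Pi$ has a bounded spectrum. Therefore $F_0=o(q^2)$ forces the fluctuations of $\hat\q\cdot\Pi$ to vanish as $q\to0$. This is a form of the familiar backscatter argument \cite{lesieur}. We have not derived (\ref{main}) for flows that satisfy this balance but remain unsteady.

There are other limits. Smooth spectra restrict a finite $\beta$ to even integers. At $k_0R\sim\Ma$ the expansion in $\epsilon$ fails, and the wave exchanges energy with the vortices \cite{noir}. We have not examined the stability of the flows. Viscous absorption, which adds to the attenuation in a real fluid, has been left out.

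\appendix
\section{}

{\it Size of the effective potential.} Because $\jj$ is solenoidal, (\ref{W1}) gives $|W_1|\le2k_0\min(q,q')\,|\jj|$. By (\ref{W2}), $W_2$ is bounded by $k_0^2+qq'$ times fields of order $\Ma^2$. A vertex $W_w$ ($w=1,2$) is thus of size $k_0^2\epsilon^w$, up to a polynomial in the wavevectors. It gains a factor $k_0$ when one of its legs has $q\le2k_0$.

Consider a chain of $r\ge2$ vertices of total order $m$, joined by $r-1$ factors $G_r$, with sound waves at both ends. Its size is
\begin{equation}
k_0^{2r}\epsilon^m\cdot k_0^2\cdot k_0^{-2(r-1)}=\Ma^2k_0^2\,\epsilon^{m-2}.
\end{equation}
The same bound holds for $W_2$ alone. Any cumulant of such chains is a finite sum of integrals of their kernels against products of cumulant spectra of the flow. These decrease rapidly and absorb the polynomials. This establishes (\ref{size}), for the mean of $U_m$ and for all its fluctuations.

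{\it Odd orders.} Transposition, $(\q,\e)\leftrightarrow(-\q',\e')$, changes the sign of $W_1$ and preserves $W_2$, $G_r$ and $G_s$. It reverses each chain and sends $\s$ to $-\s$. By isotropy $\Sigma$ does not depend on $\s$. Terms with an odd number of vertices $W_1$ therefore cancel against their transposes.

{\it Single scattering by $U$.} The operator $G_r$ annihilates the coherent wave, so (\ref{dyson}) can be rewritten as $\Sigma=\langle U-UG_sU+\dots\rangle$. Put $U=\langle U\rangle+U'$. The mean is real and $O(\Ma^2k_0^2)$. Absorbing it into $G_s$ moves the pole to $\kappa=k_0[1+O(\Ma^2)]$ and multiplies the residue by $1+O(\Ma^2)$. Then
\begin{equation}\label{series}
\Sigma=\langle U\rangle-\langle U'G_sU'\rangle+\langle U'G_sU'G_sU'\rangle-\dots,
\end{equation}
which we evaluate at $k=\kappa$. Since $U'$ is Hermitian, the imaginary part of the second term comes from the pole alone. Up to a factor $1+O(\Ma^2)$, its contribution to $\sigma_T^*$ is
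\begin{equation}
\frac\pi2\,k_0^{d-3}\int\frac{d\s'}{(2\pi)^d}\,\|U\|^2 .
\end{equation}
The interference of $W_1$ with $U_2$ is odd and cancels. By (\ref{size}) and the Cauchy--Schwarz inequality, the $U_m$ with $m\ge3$ contribute $O(\epsilon)(\sigma_B+\Ma^4k_0^{d+1})$.

We may also replace $\kappa$ by $k_0$ in the Born term. As $F$ is smooth and nonnegative, $|\nabla F|=O(\Ma\sqrt F)$. The replacement thus changes $F$ by $O(\Ma^3k_0\sqrt F+\Ma^6k_0^2)$, which is $o(F+\Ma^4)$.

{\it Repeated scattering by $U$.} Expand a term of (\ref{series}) with $r\ge3$ factors $U'$ in cumulants. Each cumulant contains at least two factors, so there are at least two free wavevectors, each confined to a region of size $k_0$. Each $U'$ is $O(\Ma k_0^2)$, each $G_s$ scales as $k_0^{-2}$, and each integration gives $k_0^d$. The only term of order $\Ma^3$ is odd and cancels. All the others are $O(\Ma^4k_0^{2d+2})$. Their contribution to $\sigma_T^*$ is smaller than $\Ma^4k_0^{d+1}$ by a factor $k_0^d$.

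This counting requires the rescaled integrals to be finite. Their numerators are smooth on the scale $k_0$, so it suffices to check that the poles do not pinch. Join successive members of each cumulant by arcs carrying free wavevectors ${\bf l}$. The $i$th propagator has wavevector $\q_i=\kappa\s+{\bf p}_i$, where ${\bf p}_i$ is the sum over the $n_i$ arcs that span it. Exclusion of the coherent wave means that $n_i\ge1$. Move every arc according to $\dot{\bf l}={\bf l}+\eta\kappa\s$, with $0<\eta<1/\max n_i$. On the shell $q_i=\kappa$,
\begin{equation}
\q_i\cdot\dot\q_i=\tfrac12(1-\eta n_i)\,p_i^2+\eta\,n_i\kappa^2>0 .
\end{equation}
All poles are crossed in the same direction, so there is no pinch. This completes the derivation of (\ref{golden}).

{\it Limit of $U_2$.} Between sound waves, (\ref{W1}) gives
\begin{equation}
W_1G_rW_1=4k_0^4\int\frac{d\q}{(2\pi)^d}\;j_{s'}(k_0\s'-\q)\,\big[\s'\cdot G_r(\q)\,\s\big]\,j_s(\q-k_0\s).
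\end{equation}
Its variance is an integral of two such kernels against the fourth cumulant spectrum of $\jj$, plus integrals against products of two pair spectra. The kernel $k_0^2G_r$ is bounded and tends to $P_T$ for $\q\ne0$. Dominated convergence gives the last term of (\ref{A0}). The other terms follow from (\ref{W2}) with $\e=\s$ and $\e'=\s'$. The same argument shows that $S[Y]$, for any $Y$ quadratic in $\jj$ with such a kernel, depends only on the symmetrized kernel at zero total wavevector. This was used to decompose $B$.

{\it Real part.} In (\ref{series}), $\langle U_2\rangle-\langle W_1G_sW_1\rangle=\Sigma_B+O(\Ma^4k_0^2)$. The odd orders vanish, $\langle U_6\rangle=O(\Ma^4\epsilon^2)$, and the other terms containing $G_s$ are $O(\Ma^4k_0^{d+1})$. There remains $\langle U_4\rangle$, in which we may again replace $G_r$ by $P_T/k_0^2$.

Let $T=-iP_T\,\uu\cdot\nabla$. To leading order, an interior vertex $W_1$ is $-2k_0T$. Acting on the coherent wave, $P_TW_1$ gives $-2k_0^2\ff$. Using (\ref{steady}) in (\ref{W2}), $P_TW_2$ gives $k_0{\bf h}$, with ${\bf h}=2T(\s\,u_s)$. An interior vertex $W_2$ between two factors $\ff$ gives
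\begin{equation}
C=\big\langle|\uu\cdot\nabla\ff|^2-\delta p\,\partial_if_l\,\partial_lf_i\big\rangle .
\end{equation}
The chains $W_2W_2$, $W_1W_1W_2+W_2W_1W_1$, $W_1W_2W_1$ and $W_1W_1W_1W_1$ then contribute, in this order,
\begin{equation}
\langle U_4\rangle\simeq-\langle|{\bf h}|^2\rangle+8\,{\rm Re}\langle{\bf h}^*\cdot T\ff\rangle+4C-16\langle|T\ff|^2\rangle
=-\langle|{\bf h}-4T\ff|^2\rangle+4C .
\end{equation}
This equals $-4\D$, which gives (\ref{real}).

\end{document}
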